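\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the tripling theorem for Hsiang algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and Tkachev proved that the triple of a metrized algebra with involution is a normalized Hsiang algebra exactly when the algebra is Euclidean quasicomposition. We read both implications off one identity: the two sides of the Hsiang equation of the triple differ by three terms of different multidegrees, each of which expresses the quasicomposition law. The same computation describes the triples that are Hsiang without being normalized or radial. We then show directly that the triple is exceptional precisely when the defect is positive, and that a Euclidean quasicomposition algebra with nonzero product has dimension $1$, $2$, $3$, $4$, $6$, $7$ or $8$. The structure theory of Hsiang algebras is not used.
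\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Fox and Tkachev \cite{FT} that links quasicomposition algebras with cubic minimal cones. The background is a problem of Hsiang \cite{Hsiang}. The regular part of the zero set of a cubic form $u$ on a Euclidean space is minimal whenever
\begin{equation}\label{pde}
|Du|^2\Delta u-\tfrac12\langle Du,D|Du|^2\rangle=-\tfrac32\,b(X,X)\,u
\end{equation}
for some symmetric bilinear form $b$. Hsiang asked for the \emph{radial} solutions, those for which $b$ is a multiple of the metric. In \cite[Chap.~6]{NTV} the problem is recast in terms of the commutative algebra whose structure constants are the third derivatives of $u$. The algebras that arise from \eqref{pde} are the Hsiang algebras. The radial ones include an infinite family of \emph{polar} algebras, which come from Clifford systems, and a more elusive \emph{exceptional} class.

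One source of examples is the triple $T(\A)$, a commutative algebra built on three copies of an algebra with involution $\A$. It was defined in \cite{FT} and generalizes the Nahm algebras of Kinyon and Sagle \cite{KS}. The main result of \cite{FT}, Theorem~6.3 there, says that $T(\A)$ is a Hsiang algebra, normalized in the sense recalled below, if and only if $\A$ is Euclidean and satisfies the quasicomposition law
\[
x(x^\sigma(xy))=h(x,x)\,xy .
\]
The only earlier proof we know is the one in \cite{FT}, which treats the two implications separately. For one, the cube of an element of $T(\A)$ is expanded along the three factors. For the other, the Hsiang equation is linearized to a vector identity, which is restricted to two factors before degrees are compared. For the imaginary octonions, \eqref{pde} had been checked directly by Tkachev \cite[Proposition~6.3]{Tk}.

We keep two ideas from \cite{FT}: the cubic form of $T(\A)$ is a trilinear form on $\A$, and terms can be separated by degree. What is new is that the separation can be made in the scalar Hsiang equation itself. That equation has just three multihomogeneous components, and each is the quasicomposition law paired with an arbitrary vector. Both implications follow at once, with no linearization and no formula for the cube. This is Theorem~\ref{th:main}, whose entire proof is contained in Sections~\ref{sec:inv} and~\ref{sec:proof}.

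The remainder of the paper covers the other readings and the consequences of that theorem.
\begin{itemize}
\item \textbf{Normalization.} The converse implication is stated in \cite{FT} for Hsiang algebras and proved for normalized ones, and some such convention is needed (Example~\ref{ex:scale}). Theorem~\ref{th:general} treats an arbitrary form $b$. The only new possibilities are to rescale the metric and to add a summand with zero product.
\item \textbf{Exceptionality.} Theorem~\ref{th:exc} shows that the triple is exceptional when the defect of $\A$ is positive and is a mutant otherwise, and it computes the Peirce dimensions. This contains \cite[Theorem~7.1]{FT}.
\item \textbf{Dimensions.} In \cite[Section~7]{FT} the structure theory of \cite{NTV} is used to show that the defect lies in $\{0,1,2,4,8\}$ and that $\dim\A\le24$. Theorem~\ref{th:dim} finds the exact possibilities, using only linear algebra and Hurwitz's theorem.
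\end{itemize}

Section~\ref{sec:def} collects the definitions. Section~\ref{sec:triple} proves the tripling theorem and its unnormalized form. Exceptionality is the subject of Section~\ref{sec:exc}, and the possible dimensions are determined in Section~\ref{sec:dim}. No lemma or theorem of \cite{FT} is used.

\section{Metrized algebras and Hsiang algebras}\label{sec:def}

All algebras are real and finite-dimensional. They need not be associative or unital. The terminology is that of \cite{FT}.

\subsection{Algebras with involution}\label{sec:inv}
An \emph{involution} of an algebra $\A$ is a linear map $\sigma$ with $\sigma^2=1$ and $(xy)^\sigma=y^\sigma x^\sigma$. We write $L(x)y=xy$.

\begin{definition}
An algebra with involution is \emph{metrized} by a nondegenerate symmetric bilinear form $h$ if
\[
h(x^\sigma,y^\sigma)=h(x,y),\qquad h(xy,z)=h(x,zy^\sigma).
\]
It is \emph{Euclidean} if $h$ is positive definite. It is a \emph{quasicomposition algebra} if
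\begin{equation}\label{qc}
x(x^\sigma(xy))=h(x,x)\,xy\qquad\text{for all }x,y\in\A.
\end{equation}
\end{definition}

For a metrized algebra with involution put $t(x,y,z)=h(xy,z^\sigma)$. Then
\begin{equation}\label{cyc}
t(x,y,z)=t(y,z,x),\qquad L(x)^*=L(x^\sigma).
\end{equation}
Indeed, $h(xy,z^\sigma)=h(x,(yz)^\sigma)=h(yz,x^\sigma)$, and $h(xy,z)=h(y^\sigma x^\sigma,z^\sigma)=h(y^\sigma,z^\sigma x)=h(y,x^\sigma z)$.

\subsection{Hsiang algebras}
A commutative algebra is metrized by $H$ if the conditions above hold with $\sigma=1$, that is, if $H(XY,Z)$ is symmetric in $X,Y,Z$. In commutative algebras we write $L_XY=XY$ and $X^3=XX^2$.

\begin{definition}
A Euclidean metrized commutative algebra is a \emph{Hsiang algebra} if
\begin{equation}\label{hsiang}
H(X^2,X^3)-H(X^2,X^2)\tr L_X=b(X,X)\,H(X,X^2)
\end{equation}
for some symmetric bilinear form $b$. It is \emph{radial} if one can take $b=\theta H$, and \emph{normalized} if one can take $b=\frac43H$.
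\end{definition}

This is \eqref{pde} for $u=\frac16H(X,X^2)$, because $Du=\frac12X^2$ and $D^2u=L_X$.

\begin{definition}
A commutative algebra metrized by $g$ is \emph{polar} if it is an orthogonal sum $\B_0\oplus\B_1$ of nonzero subspaces with
\[
\B_0\B_0=0,\qquad \B_1\B_1\subset\B_0,\qquad a(av)=g(a,a)v\quad(a\in\B_0,\ v\in\B_1),
\]
and with $\tr L_a=0$ on $\B_0$ in case $\dim\B_0=1$. It is a \emph{mutant} if it has such a decomposition with $\dim\B_1=2\dim\B_0$. A Hsiang algebra is \emph{exceptional} if it is not isomorphic, as an algebra, to a polar one.
\end{definition}

\section{Triples and the Hsiang equation}\label{sec:triple}

In this section $(\A,\sigma,h)$ is a metrized algebra with involution.

\subsection{The tripling theorem}\label{sec:proof}

\begin{definition}
The \emph{triple} $T(\A)$ is the space $\A^3$ with the metric $H=h\oplus h\oplus h$ and the commutative product
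\[
(x_1,x_2,x_3)\ast(y_1,y_2,y_3)=\bigl((x_2y_3+y_2x_3)^\sigma,\ (x_3y_1+y_3x_1)^\sigma,\ (x_1y_2+y_1x_2)^\sigma\bigr).
\]
\end{definition}

Since $h((xy)^\sigma,z)=t(x,y,z)$ and $t$ is cyclic,
\begin{equation}\label{six}
H(X\ast Y,Z)=\sum t(u_1,v_2,w_3),
\end{equation}
where $(U,V,W)$ runs over the six orderings of $(X,Y,Z)$. So $H$ metrizes $T(\A)$. Multiplication by an element of one factor annihilates that factor and exchanges the other two, so $\tr L_X=0$ for all $X$.

\begin{theorem}[{\cite[Theorem~6.3]{FT}}]\label{th:main}
The triple $T(\A)$ is a normalized Hsiang algebra if and only if $\A$ is a Euclidean quasicomposition algebra.
\end{theorem}

\begin{proof}
Clearly $H$ is positive definite if and only if $h$ is. Let $X=(x,y,z)$, so that $X^2=2\bigl((yz)^\sigma,(zx)^\sigma,(xy)^\sigma\bigr)$. By \eqref{six} and \eqref{cyc}, $H(X,X^2)=6\,h(xy,z^\sigma)$ and
\begin{equation}\label{quintic}
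H(X^2,X^3)=8\sum_{\rm cyc}h\bigl(x(x^\sigma z^\sigma),xy\bigr)=8\sum_{\rm cyc}h\bigl(x(x^\sigma(xy)),z^\sigma\bigr),
\end{equation}
the sums being over the cyclic permutations of $x,y,z$. Therefore
\begin{equation}\label{key}
H(X^2,X^3)-\tfrac43H(X,X)H(X,X^2)=8\sum_{\rm cyc}h\bigl(x(x^\sigma(xy))-h(x,x)\,xy,\ z^\sigma\bigr).
\end{equation}
The three summands have degrees $(3,1,1)$, $(1,3,1)$ and $(1,1,3)$ in $(x,y,z)$. Hence their sum vanishes identically if and only if each of them does. As $h$ is nondegenerate, this is \eqref{qc}.
\end{proof}

\subsection{Triples that are not normalized}
The word ``normalized'' cannot simply be omitted from Theorem~\ref{th:main}.

\begin{example}\label{ex:scale}
The field $\R$ with $\sigma=1$ and $h(x,y)=2xy$ does not satisfy \eqref{qc}, yet its triple is radial Hsiang with $\theta=\frac23$. Adding to it an orthogonal summand with zero product gives an algebra whose triple is Hsiang but not radial.
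\end{example}

The next theorem shows that nothing else can happen. If $\A\A=0$, then \eqref{qc} and \eqref{hsiang} hold trivially, so we exclude this case from now on.

\begin{theorem}\label{th:general}
Let $\A$ be Euclidean with $\A\A\ne0$. Then $T(\A)$ is a Hsiang algebra if and only if there are a $\sigma$-stable subalgebra $\E$ and a number $\lambda>0$ such that $(\E,\sigma,\lambda h)$ is quasicomposition and $\E^\perp\A=\A\E^\perp=0$. In this case $T(\A)$ is radial if and only if $\E=\A$, and then $\theta=\frac43\lambda$.
\end{theorem}

\begin{proof}
By \eqref{quintic}, the part of \eqref{hsiang} of degree $(3,1,1)$ says that
\begin{equation}\label{q}
L(x)L(x)^*L(x)=q(x)L(x),
\end{equation}
where $q(x)=\frac34b((x,0,0),(x,0,0))$. Conversely, if \eqref{q} holds for some quadratic form $q$, then \eqref{hsiang} holds with $b(X,X)=\frac43(q(x)+q(y)+q(z))$. Since $H(X,X^2)\not\equiv0$, no other $b$ is possible. Given $\E$ and $\lambda$, the form $q$ that equals $\lambda h$ on $\E$ and has radical $\E^\perp$ satisfies \eqref{q}. This proves the ``if'' part and the last assertion.

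Now assume \eqref{q}. If $L(x)\neq0$, then $q(x)$ is the only nonzero eigenvalue of $L(x)^*L(x)$. By continuity, $q(x)$ is the squared operator norm of $L(x)$ for every $x$. In particular $q(x^\sigma)=q(x)$. Let $\lambda>0$ be the largest eigenvalue of $q$ with respect to $h$, and let $\E$ be its eigenspace. Both $\E$ and $\E^\perp$ are $\sigma$-stable.

Take unit vectors $x\in\E$ and $y\perp\ker L(x)$. Then $\lambda=|xy|^2=|y^\sigma x^\sigma|^2\le q(y)$, so $y\in\E$. Thus $\E\E^\perp=0$, and hence $\E^\perp\E=0$ and $\E\E\subset\E$. For any $w\in\E^\perp$ it follows that
\[
L(x+w)^*L(x+w)y=x^\sigma(xy)=\lambda y .
\]
So $\lambda=q(x+w)=\lambda+q(w)$, which forces $L(w)=0$. Therefore $\E^\perp\A=\A\E^\perp=0$. On $\E$, equation \eqref{q} is \eqref{qc} for the metric $\lambda h$.
\end{proof}

\section{Exceptional triples and their Peirce dimensions}\label{sec:exc}

In this section and the next, $\A$ is a Euclidean quasicomposition algebra of dimension $n$ with $\A\A\ne0$. For a unit vector $x$, \eqref{qc} shows that $L(x)^*L(x)$ is an orthogonal projection. Its rank equals its trace, so it depends continuously on the line $\R x$ and is constant. Thus $\delta=\dim\ker L(x)<n$ is the same for all $x\ne0$. This number is the \emph{defect}, and the argument just given is that of \cite[Section~5]{FT}.

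Write $T(\A)=\T_1\oplus\T_2\oplus\T_3$. From now on juxtaposition denotes the product of $T(\A)$, we write $\langle\cdot,\cdot\rangle$ for $H$, and $\{i,j,k\}=\{1,2,3\}$. For $0\ne v\in\T_i$ put
\[
K_j(v)=\{w\in\T_j: vw=0\}.
\]

\begin{lemma}\label{lem:basic}
Let $0\ne v\in\T_i$, $w\in\T_j$ and $X\in T(\A)$.
\begin{enumerate}
\item[(a)] $L_v^3=|v|^2L_v$. The space $K_j(v)$ has dimension $\delta$, and its orthogonal complement in $\T_j$ is $v\T_k$.
\item[(b)] The conditions $w\perp K_j(v)$, $\ v(vw)=|v|^2w$ and $|vw|=|v||w|$ are equivalent.
\item[(c)] $\tr L_X^2=2(n-\delta)|X|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cyclic shift of the factors is an isometric automorphism, so we may take $v=(x,0,0)$. The self-adjoint operator $L_v$ vanishes on $\T_1$. It maps $\T_2$ to $\T_3$ by $S=\sigma\circ L(x)$, and hence $\T_3$ to $\T_2$ by $S^*$. By \eqref{qc}, $SS^*S=|v|^2S$, which gives (a). So $|v|^{-2}L_v^2$ is the orthogonal projection onto the image of $L_v$, which has dimension $2(n-\delta)$. This gives (b), and also (c) for $X=v$. The cross terms in (c) vanish because $L_vL_w$ maps $\T_i$ into $\T_j$ and annihilates $\T_j$ and $\T_k$.
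\end{proof}

A commutative algebra is \emph{Killing metrized} if it is metrized by $\tr L_XL_Y$. The \emph{Peirce dimensions} $n_1$ and $n_2$ of a nonzero idempotent $c$ are the multiplicities of $-1$ and $-\frac12$ as eigenvalues of $L_c$. The \emph{Hurwitz dimension} $d$ is defined by $n_2=3d+2$.

\begin{theorem}\label{th:exc}
\leavevmode
\begin{enumerate}
\item[(i)] $T(\A)$ is Killing metrized.
\item[(ii)] $T(\A)$ has nonzero idempotents. Each of them has $n_1=n-2\delta-1$ and $n_2=3\delta+2$. In particular $d=\delta$.
\item[(iii)] $T(\A)$ is a mutant if $\delta=0$ and is exceptional if $\delta>0$.
\end{enumerate}
\end{theorem}

The proof uses the Peirce spectrum of \cite[Chap.~6]{NTV}, which we derive again (see also \cite{FT2}), and a comparison of traces modeled on \cite{FT}.

\begin{proof}
Part (i) is Lemma~\ref{lem:basic}(c).

(ii) Take unit vectors $v\in\T_1$ and $w\in\T_2$ with $w\perp K_2(v)$. By Lemma~\ref{lem:basic}(b), $v(vw)=w$ and $w(wv)=v$, so $\frac12(v+w+vw)$ is an idempotent.

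Let $c$ be any nonzero idempotent. By Theorem~\ref{th:main},
\[
\langle X^2,X^3\rangle=\tfrac43|X|^2\langle X,X^2\rangle .
\]
Taking $X=c$ gives $|c|^2=\frac34$. Next take $X=c+sY$, where $Y\perp c$ is a unit vector with $cY=\mu Y$. Then $X^2=c+2s\mu Y+s^2Y^2$, and the coefficients of $s^2$ give
\[
4\mu^3+4\mu^2+2\mu=3\mu+1,\qquad\text{that is,}\qquad(\mu+1)(4\mu^2-1)=0 .
\]
Let $n_3$ be the multiplicity of $\frac12$. The traces of $1$, $L_c$ and $L_c^2$ are
\begin{gather*}
1+n_1+n_2+n_3=3n,\qquad 1-n_1-\tfrac12n_2+\tfrac12n_3=0,\\
1+n_1+\tfrac14(n_2+n_3)=\tfrac32(n-\delta).
\end{gather*}
Solving this system gives (ii).

(iii) If $\delta=0$, then $\B_0=\T_1$ and $\B_1=\T_2\oplus\T_3$ form a polar decomposition by Lemma~\ref{lem:basic}(b), and $T(\A)$ is a mutant.

Conversely, let $T(\A)=\B_0\oplus\B_1$ be polar for some metric $g$, not necessarily $H$, and put $m_l=\dim\B_l$. Let $a\in\B_0$ and $v\in\B_1$. Invariance of $g$ gives $\B_0\B_1\subset\B_1$ and $g(v(va),a)=g(v,a(av))=g(v,v)g(a,a)$. So $L_v$ exchanges $\B_0$ and $\B_1$, and $L_v^2=g(v,v)$ on $\B_0$. By Lemma~\ref{lem:basic}(c),
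\begin{equation}\label{traces}
\begin{aligned}
2(n-\delta)|a|^2&=\tr L_a^2=m_1\,g(a,a),\\
2(n-\delta)|v|^2&=\tr L_v^2=2m_0\,g(v,v).
\end{aligned}
\end{equation}
In particular $g$ is positive definite. Choose $a$ with $g(a,a)=1$, so that $L_a^2=1$ on $\B_1$. After changing the sign of $a$ if necessary, choose $v$ with $av=v$ and $g(v,v)=2$. Then $v^2=v(va)=2a$, so $c=\frac12(a+v)$ is an idempotent. Moreover $\langle a,v\rangle=\langle a^2,v\rangle=0$ and $|v|^2=\langle a,v^2\rangle=2|a|^2$. From $|c|^2=\frac34$ we get $|a|^2=1$ and $|v|^2=2$. Now \eqref{traces} reads $m_1=2(n-\delta)$ and $m_0=n-\delta$. As $m_0+m_1=3n$, we conclude that $\delta=0$.
\end{proof}

\section{The dimension of a quasicomposition algebra}\label{sec:dim}

We use Hurwitz's theorem \cite{Hurwitz} in the following form: if a Euclidean space of dimension $m\ge1$ carries a bilinear product with $|xy|=|x||y|$, then $m\in\{1,2,4,8\}$.

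\begin{theorem}\label{th:dim}
For a Euclidean quasicomposition algebra with nonzero product, the pair $(n,\delta)$ is one of
\[
(1,0),\quad(2,0),\quad(4,0),\quad(8,0),\quad(3,1),\quad(7,1),\quad(6,2).
\]
\end{theorem}

All seven pairs occur. The examples are the four real Hurwitz division algebras, the two cross product algebras and the vector color algebra, as described in \cite[Section~5]{FT}.

If $\delta=0$, the product of $\A$ is norm preserving and Hurwitz's theorem applies directly. So assume $\delta>0$. Since $n_1\ge0$, Theorem~\ref{th:exc}(ii) gives $n>2\delta$. We shall identify the three factors of $T(\A)$ so that the product becomes a real or complex cross product. Linearizing Lemma~\ref{lem:basic}(a) gives, for $v,v'\in\T_i$,
\begin{equation}\label{lin}
L_v^2L_{v'}+L_vL_{v'}L_v+L_{v'}L_v^2=|v|^2L_{v'}+2\langle v,v'\rangle L_v .
\end{equation}
Part (a) of the next lemma is an instance of a familiar property of spaces of matrices of bounded rank; compare \cite{Flanders}.

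\begin{lemma}\label{lem:spread}
Let $v,v'\in\T_i$ and $w\in\T_j$ be nonzero.
\begin{enumerate}
\item[(a)] If $vw=0$, then $v\T_j=w\T_i$, and hence $K_k(v)=K_k(w)$.
\item[(b)] If $vw=v'w=0$, then $K_j(v)=K_j(v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $x\in\T_i$, apply \eqref{lin} with $v'=x$ to $w$. The result is $v(v(xw))=|v|^2xw$. So $w\T_i\subset v\T_j$, and equality follows by symmetry.

(b) By (a), $K_k(v)=K_k(w)=K_k(v')$. For a nonzero $z$ in this space, (a) gives $K_j(v)=K_j(z)=K_j(v')$.
\end{proof}

\begin{lemma}\label{lem:maps}
For $j=2,3$ there is a $\delta$-dimensional space $\Phi_j$ of linear maps $\T_1\to\T_j$, each a scalar multiple of an isometry, such that $K_j(v)=\Phi_jv$ for every nonzero $v\in\T_1$.
\end{lemma}

\begin{proof}
The two cases are alike, so let $j=2$. Choose nonzero $e_0\in\T_1$ and $f_0\in\T_2$ with $e_0f_0=0$, and put $P=K_1(f_0)$ and $Q=K_2(e_0)$. By Lemma~\ref{lem:spread}(b), $K_2(e)=Q$ and $K_1(f)=P$ for all nonzero $e\in P$ and $f\in Q$. Let $W$ be the orthogonal complement of $P$ in $\T_1$, so that $\dim W=n-\delta>\delta$. Let $\Psi$ be the space of linear maps $\phi:W\to\T_2$ with $x\phi(x)=0$ for all $x\in W$.

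\emph{Step 1: $\dim\Psi\le\delta$.} Fix nonzero $x_0\in W$ and $y_0\in K_2(x_0)$. It suffices to show that evaluation at $x_0$, which maps $\Psi$ to $K_2(x_0)$, is injective. If $\phi(x_0)=0$, then $x_0\phi(x)=-x\phi(x_0)=0$ for all $x\in W$. By Lemma~\ref{lem:spread}(b), either $\phi(x)=0$ or $x\in K_1(y_0)$. A vector space is not the union of two proper subspaces, and $\dim W>\dim K_1(y_0)$. So $\phi=0$.

\emph{Step 2: the elements of $\Psi$.} Fix a unit vector $e\in P$. For $f\in Q$ define $\phi(x)=-e(xf)$ on $W$. By Lemma~\ref{lem:basic}(b), $|xf|=|x||f|$ and $x(xf)=|x|^2f$. By Lemma~\ref{lem:spread}(a), $xf\in e\T_2$. Lemma~\ref{lem:basic} therefore gives
\begin{equation}\label{phi}
e\phi(x)+xf=0,\qquad|\phi(x)|=|f||x|,\qquad\phi(x)\perp Q .
\end{equation}
Apply \eqref{lin} with $v=x$ and $v'=e$ to $f$. Since $ef=0$, $\langle x,e\rangle=0$ and $x(xf)=|x|^2f$, all that remains is $x(e(xf))=0$. Thus $\phi\in\Psi$. The linear map $f\mapsto\phi$ is injective by \eqref{phi}. By Step~1 it is a bijection from $Q$ onto $\Psi$.

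\emph{Step 3: extension to $\T_1$.} Let $\phi\in\Psi$. By Step~2, $\phi(W)\perp Q$ and $|\phi(x)|=\kappa|x|$ for a constant $\kappa$. Also, for each $e\in P$ there is an $f\in Q$ with $|f|=\kappa|e|$ and $e\phi(x)+xf=0$ for all $x\in W$. The last condition determines $f$, so $f$ depends bilinearly on $e$ and $\phi$. Set $\phi(e)=f$. The extended map is $\kappa$ times an isometry, and
\[
(e+x)\phi(e+x)=ef+\bigl(e\phi(x)+xf\bigr)+x\phi(x)=0 .
\]
These extensions form a $\delta$-dimensional space $\Phi_2$. For $v\ne0$, evaluation at $v$ maps $\Phi_2$ injectively into $K_2(v)$, and hence onto it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Choose isometries $\phi\in\Phi_2$ and $\psi\in\Phi_3$. On $V=\T_1$ define
\[
x\times y=\psi^{-1}\bigl(x\phi(y)\bigr),\qquad\omega(x,y,z)=\langle x\times y,z\rangle=\langle x\phi(y),\psi(z)\rangle .
\]
The form $\omega$ vanishes when $x=y$ and when $x=z$, so it is alternating. Put $\F=\phi^{-1}\Phi_2$. This is a $\delta$-dimensional space of scalar multiples of isometries of $V$, and it contains the identity. For $x\ne0$, the map $y\mapsto x\times y$ has kernel $\F x\ne V$, and $|x\times y|=|x||y|$ for $y\perp\F x$.

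For $\alpha\in\F$, linearizing $x\times\alpha x=0$ gives $\omega(\alpha x,y,z)=\omega(x,\alpha y,z)$. So $\alpha$ can be moved between any two arguments of $\omega$. Hence, for $\alpha,\beta\in\F$,
\[
\omega(\alpha\beta x,y,z)=\omega(x,\alpha y,\beta z)=\omega(\beta\alpha x,y,z),
\]
and the elements of $\F$ commute.

Let $J\in\F$ be nonzero and traceless. Then $J+J^*=(1+J)^*(1+J)-1-J^*J$ is scalar and traceless, so $J^*=-J$ and $J^2$ is a negative scalar. If $J'\in\F$ is also traceless, then $2JJ'=(J+J')^2-J^2-J'^2$ is scalar, so $J'$ is a multiple of $J$. Thus $\F$ is $\R$ or $\mathbb{C}$, and in the second case it acts through an orthogonal complex structure.

Let $(x|y)$ be the $\F$-valued Hermitian form on $V$ that is linear in $x$ and has real part $\langle x,y\rangle$. By what has been shown,
\[
|x\times y|^2=|x|^2|y|^2-|(x|y)|^2,\qquad x\times y\perp\F x+\F y .
\]
On $\F\oplus V$ consider the following product, which is modeled on Zorn's vector matrices \cite{Zorn}:
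\[
(\alpha,x)\cdot(\beta,y)=\bigl(\alpha\beta-(x|y),\ \alpha y+\bar\beta x+x\times y\bigr).
\]
In the squared norm of the right side, the mixed terms $\mp2\operatorname{Re}\bigl(\bar\alpha\bar\beta(x|y)\bigr)$ cancel. What remains is $(|\alpha|^2+|x|^2)(|\beta|^2+|y|^2)$. By Hurwitz's theorem, $n+\delta\in\{1,2,4,8\}$. As $\delta\in\{1,2\}$ and $n>2\delta$, the pair $(n,\delta)$ is $(3,1)$, $(7,1)$ or $(6,2)$.
\end{proof}

Combining Theorems~\ref{th:general}, \ref{th:exc} and \ref{th:dim} gives the following.

\begin{corollary}
If an exceptional radial Hsiang algebra with nonzero product is a triple, then it has dimension $9$, $18$ or $21$, with Peirce dimensions $(0,5)$, $(1,8)$ or $(4,5)$ respectively.
\end{corollary}

\section{Concluding remarks}

The identity \eqref{key} does not use positivity. The normalized Hsiang identity for $T(\A)$ is therefore equivalent to the quasicomposition law in every signature. The later results do use positivity, and we make no claim about them for indefinite metrics.

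Irreducible nonradial solutions of \eqref{pde} exist, as Cui has shown \cite{Cui}. By Theorem~\ref{th:general}, tripling produces no solutions beyond radial ones and cylinders over them.

The possibility of quasicomposition algebras in dimensions $5$, $9$, $10$ and $18$ is raised in \cite[Section~8]{FT}. Theorem~\ref{th:dim} rules it out for Euclidean algebras with nonzero product. That theorem determines only the dimension and the defect, and we have not listed the isomorphism classes.

The alternating form $\omega$ built in its proof is a generalized vector cross product in the sense of Barberis, Moroianu and Semmelmann \cite{BMS}, whose classification extends that of ordinary cross products \cite{BG}. Their result could replace the last part of our argument. The step that is new, as far as we know, is Lemma~\ref{lem:maps}, which reduces an arbitrary Euclidean quasicomposition algebra of positive defect to that alternating case.

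\begin{thebibliography}{99}

\bibitem{BMS} M.~L. Barberis, A.~Moroianu and U.~Semmelmann, \emph{Generalized vector cross products and Killing forms on negatively curved manifolds}, Geom. Dedicata \textbf{205} (2020), 113--127; arXiv:1806.06255.

\bibitem{BG} R.~B. Brown and A.~Gray, \emph{Vector cross products}, Comment. Math. Helv. \textbf{42} (1967), 222--236.

\bibitem{Cui} H.~Cui, \emph{Laplacian algebras and subcalibrations for minimal hypercones}, arXiv:2609.17217 (2026).

\bibitem{Flanders} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{FT} D.~J.~F. Fox and V.~G. Tkachev, \emph{Algebraic constructions of cubic minimal cones}, arXiv:2410.14267 (2024).

\bibitem{FT2} D.~J.~F. Fox and V.~G. Tkachev, \emph{Idempotent manifolds and quadratic flows of cubic forms with radial infinity-Laplacian}, arXiv:2611.41364 (2026).

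\bibitem{Hsiang} W.-Y. Hsiang, \emph{Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere}, J. Differential Geometry \textbf{1} (1967), 257--267.

\bibitem{Hurwitz} A.~Hurwitz, \emph{\"Uber die Composition der quadratischen Formen von beliebig vielen Variablen}, Nachr. Ges. Wiss. G\"ottingen (1898), 309--316.

\bibitem{KS} M.~K. Kinyon and A.~A. Sagle, \emph{Nahm algebras}, J. Algebra \textbf{247} (2002), 269--294.

\bibitem{NTV} N.~Nadirashvili, V.~Tkachev and S.~Vl\u{a}du\c{t}, \emph{Nonlinear elliptic equations and nonassociative algebras}, Math. Surveys Monogr. \textbf{200}, Amer. Math. Soc., 2014.

\bibitem{Tk} V.~G. Tkachev, \emph{On a classification of minimal cubic cones in $\R^n$}, arXiv:1009.5409 (2010).

\bibitem{Zorn} M.~Zorn, \emph{Alternativk\"orper und quadratische Systeme}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 395--402.

\end{thebibliography}

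\end{document}
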